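# Persistent Heisenberg-limited spin squeezing in minimal time with nearly logarithmically many pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotation pulses convert one-axis twisting (OAT) into two-axis counter twisting (TACT), and a final pulse can freeze the resulting squeezing. The price is a reduced squeezing rate and a pulse train that lengthens with the atom number $N$. We prove that both costs can be brought close to their minimum at once. For every $\varepsilon>0$ and large $N$, OAT of fixed strength $\chi$ and at most $(\ln N)^{1+\varepsilon}$ pulses prepare a state with Wineland parameter $O(1/N)$ within a time $(1+\varepsilon)\ln N/(N\chi)$. The squeezing then persists for a time of order $1/\chi$. A bound valid for all pulse sequences shows that the leading time constant is optimal, and that of order $\ln N$ pulses are necessary at this speed.

---

Spin squeezing lets an atomic interferometer surpass the precision of independent atoms [1,2]. For $N$ spin-1/2 particles with collective spin $\vec J$ of length $j=N/2$, it is measured by

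$$
\xi^2=\frac{4(\Delta J_\perp)^2_{\min}}{N},\qquad 
\xi_R^2=\frac{N(\Delta J_\perp)^2_{\min}}{|\langle\vec J\rangle|^2}\ge\xi^2, \tag{1}
$$

where $J_\perp$ is perpendicular to the mean spin. The OAT Hamiltonian $\chi J_z^2$ is available in condensates [3], but it stops at $\xi^2\propto N^{-2/3}$. TACT reaches the Heisenberg scaling $1/N$ [1].

Liu *et al.* obtained TACT from OAT with a periodic pulse train [4], which Zhang *et al.* refined with higher-order product formulas [5]. Building on the storage scheme of Jin and Kim [6], Wu, Tey and You froze the squeezing at a favorable instant [7]. At $N=1250$ this reduced the number of periods in Ref. [4] from about 1000 to 50, with a preparation time of about $3\ln(4N)/(2N\chi)$. Opatrný shortened the preparation by starting at the maximal squeezing rate and switching to pulsed TACT later [8]. These proposals rest on product formulas of fixed order and on simulations at finite $N$.

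Sequences with only a few twists have also been optimized [9]. Thurtell and Miyake find $\xi_R^2\sim N^{-1+3^{-K}}$ with $K$ twists [10]. Their last twist lasts $\chi t\sim N^{-2/3^K}$, however, so the speed of TACT is lost. Rigorous protocols with duration $O(\ln N/N)$ are known for GHZ encoding, but they take TACT itself as given [11].

Here we determine, up to a factor $(\ln N)^\varepsilon$, how many pulses Heisenberg scaling requires at the highest possible speed. A *sequence* starts from a coherent spin state. It consists of $K$ intervals of evolution under $\chi J_z^2$, of total duration $t_{\rm prep}$, and $K+1$ instantaneous collective rotations. The coupling $\chi>0$ is never changed or reversed.

Our main result is the following. *For every $\varepsilon>0$ and every $N\ge N_0(\varepsilon)$ there is a sequence with*

$$
t_{\rm prep}\le(1+\varepsilon)\frac{\ln N}{N\chi},\qquad K+1\le(\ln N)^{1+\varepsilon}, \tag{2}
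$$

*whose output, held for a further time $t$ under $\chi J_z^2$, satisfies $\langle J_y\rangle=\langle J_z\rangle=0$ and*

$$
(\Delta J_z)^2\le7\quad\text{for all }t\ge0,\qquad 
\langle J_x\rangle\ge\frac N4\quad\text{for }0\le t\le\frac1{25\chi}. \tag{3}
$$

Thus $\xi_R^2\le112/N$ throughout a hold that outlasts the preparation by a factor of order $N/\ln N$. The constants in Eq. (3) do not depend on $\varepsilon$.

Conversely, *every sequence, for every $N$, obeys*

$$
\xi_R^2\ge\frac12\exp\left[-2K\,\mathrm{arsinh}\frac{N\chi t_{\rm prep}}{2K}\right] \tag{4}
$$

(Appendix A). Use $\mathrm{arsinh}(s/2)\le\min\{s/2,\sqrt s\}$. Then $\xi_R^2\le C/N$ requires both $N\chi t_{\rm prep}\ge\ln(N/2C)$ and $K\,N\chi t_{\rm prep}\ge\frac14\ln^2(N/2C)$. The time constant 1 and the pulse exponent 1 approached in Eq. (2) are therefore both optimal. The limit $K\to\infty$ of Eq. (4) is the familiar maximal rate [8]; see Ref. [11] for general speed limits.

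The idea is geometric. TACT stretches the state along a great circle, and Heisenberg scaling needs that arc to be straight to within an angle $1/N$. A formula of order $q$ and step $\delta$ bends it by roughly $\delta^q$, which suggests that about $N^{1/q}$ pulses are needed. But only the bending of this one curve matters, and it is described by an analytic function of one variable. We cancel $m$ of its Taylor coefficients using only slightly more than $m$ pulses. What remains is exponentially small in $m$, so $m\sim\ln N$ suffices.

To specify the protocol, let

$$
h=[j(j+1)]^{-1/2},\quad (X,Y,Z)=h\vec J,\quad \Lambda=\ln N,\quad \gamma=\varepsilon/3,
$$

with $\varepsilon\le1/2$. Then $[X,Y]=ihZ$, $X^2+Y^2+Z^2=1$ and $1\le Nh\le2$. Evolution is written as $e^{-i\tau H/h}$, where a twist of scaled duration $\tau$ takes the physical time $h\tau/\chi$.

We work in the frame that follows the pulses, with the initial spin along $+x$. There we use rotations about $x$ and the three twists $Q_\pm=(Y\pm Z)^2/2$ and $Q_0=X^2$. Each change of twisting axis costs one pulse, which absorbs any adjacent rotation. Up to constants, these generate

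$$
H_0=\tfrac12(YZ+ZY)\simeq Q_++\tfrac12Q_0,\qquad 
H_1=H_0-\tfrac12(1-X)^2\simeq Q_++X. \tag{5}
$$

Here $H_0$ is TACT and $H_1$ is the twist-and-turn Hamiltonian [8,12]. For every order $q$ and $\sigma=0,1$, there is a fixed finite product of forward twists and rotations, with all durations and angles proportional to $\delta$, such that

$$
w_\sigma(\delta)=e^{-i\delta H_\sigma/h}+O(\delta^{q+1}) \tag{6}
$$

as a formal series, up to a phase. Its twisting time is at most $(3/2+\gamma)\delta$ for $\sigma=0$ and $(1+\gamma)\delta$ for $\sigma=1$ (Appendix B).

Steps are grouped into *blocks* with $\sum\delta=T$, where $T\le1/100$ is a small absolute constant. A *plain block* has $\lceil\Lambda^\gamma\rceil$ equal steps. A *protected block of order $m$* has $O(m^{1+\gamma})$ steps $w_0$ and $m+1$ small extra rotations about $x$. Its classical map $\Phi$ of the unit sphere satisfies

$$
z\circ\Phi=O(y^{2m+1})\quad\text{on the equator } z=0\text{ near }e_x=(1,0,0) \tag{7}
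$$

(Appendix C). Its steps have Chebyshev spacing, as in Uhrig's decoupling sequence [13].

After $k$ blocks the arc has nominal length $L_k=\sqrt h\,e^{kT}$. The protocol has three stages, in the fast-then-deep order of Ref. [8].

1. Apply plain blocks of $H_1$ until $L_k$ exceeds $N^{-\gamma}$.
2. Apply a bounded number of plain blocks of $H_0$, with small rotations about $x$ that remove the bending left by stage 1.
3. Apply protected blocks up to the last $k$ with $L_k\le1/2$. The block that starts at $L_k$ has order

$$
m_k=\begin{cases}\left\lceil\Lambda^\gamma+2\Lambda/\ln(1/L_k)\right\rceil,&L_k\le\Lambda^{-2},\\ \lceil\Lambda\rceil,&\text{otherwise.}\end{cases} \tag{8}
$$

The last pulse turns $Z$ onto the laboratory twisting axis. This is the freezing step of Ref. [7].

These choices give Eq. (2). All blocks together have $\sum T\le\Lambda/2$, and those of stages 2 and 3 have $\sum T\le\gamma\Lambda$. Hence $N\chi t_{\rm prep}\le(1+2\gamma)\Lambda$. The plain blocks use $O(\Lambda^{1+\gamma})$ pulses. The numbers $\ln(1/L_k)$ form an arithmetic progression, and only $O(\ln\Lambda)$ blocks fall under the second case of Eq. (8). Therefore $\sum_km_k^{1+\gamma}=O(\Lambda^{1+2\gamma})$, which is less than $\Lambda^{1+\varepsilon}$ for large $N$. Equation (3) is proved in Appendices D and E, with no Gaussian approximation.

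In conclusion, OAT of fixed sign yields persistent Heisenberg-limited squeezing in asymptotically two thirds of the time used in Ref. [7], with a nearly logarithmic number of pulses. Neither resource can be improved at leading order in the sense of Eq. (4). The result is asymptotic and assumes ideal pulses, known $N$ and no decoherence. We do not estimate $N_0$ or claim a shorter sequence at $N=1250$. The constants in Eq. (3) are cruder than those of ideal TACT, and the pulse angles are shown to exist rather than given in closed form.

## Appendix A: Derivation of Eq. (4)

Put $\vec\mu=\langle\vec J\rangle$ and $D=\sum_a(\Delta J_a)^2=j(j+1)-|\vec\mu|^2$. Rotations preserve $D$, and initially $D=N/2$.

Write $D=V_z+V_\perp$ with $V_z=(\Delta J_z)^2$. During a twist $V_z$ is constant. With $G=\mu_yJ_x-\mu_xJ_y$, the Heisenberg equations give

$$
\frac{d|\vec\mu|^2}{dt}=2\chi\langle J_zG+GJ_z\rangle .
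$$

Since $\langle G\rangle=0$ and $(\Delta G)^2\le j^2V_\perp$, the Cauchy–Schwarz inequality yields $d\sqrt{V_\perp}/dt\le N\chi\sqrt{V_z}$.

An interval of length $t$ therefore acts on $(\sqrt{V_z},\sqrt{V_\perp})$ at most as a shear of strength $s=N\chi t$. That shear has norm $e^{\mathrm{arsinh}(s/2)}$. Multiplying over the intervals and using concavity of arsinh gives

$$
D\le\frac N2\exp\left[2K\,\mathrm{arsinh}\frac{N\chi t_{\rm prep}}{2K}\right].
$$

The uncertainty relation for the two transverse components gives $\xi_R^2\ge N/(4D)$, which proves Eq. (4).

## Appendix B: Derivation of Eq. (6)

From here on, $C$ and $c$ denote positive constants that may depend on $\varepsilon$ but not on $N$, $k$ or $m$. Constants called absolute do not depend on $\varepsilon$ or $q$ either.

The first step is a form of a known property of nilpotent semigroups [14], and we include its proof. Take the simply connected group of the free nilpotent Lie algebra of step $q$ with generators $a_+,a_-,b$. Set $a_0=-a_+-a_-$. Call a product of factors $e^{ta_\pm}$, $e^{ta_0}$ with $t\ge0$, and $e^{ub}$ with $u$ real, *admissible*. We claim that every group element is admissible.

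This is clear for $q=1$. For $q\ge2$, induction shows that every element is admissible up to a central factor $e^v$ with $v$ of degree $q$. The vectors $v$ of degree $q$ for which $e^v$ is admissible form a convex cone, because all durations and angles can be rescaled together.

Let $b_1,\dots,b_q$ be generators or their negatives. The iterated group commutator of the $e^{Mb_i}$ equals $e^{M^qv}$, where $v$ is the corresponding Lie bracket. Replace each factor $e^{\pm Mb_i}$ by the $M$th power of its admissible substitute. This changes the exponent by $O(M)$, so the closure of the cone contains $\pm v$ for every such bracket. A dense convex cone in a finite-dimensional space is the whole space, and the claim follows.

An element near the identity is a product of exponentials of small multiples of homogeneous basis vectors. Each factor is a rescaled copy of a fixed admissible product, so its durations and angles are small. Now take the Lie–Trotter approximations

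$$
(e^{a_+/M}e^{a_0/2M})^M\to e^{a_++a_0/2},\qquad (e^{a_+/M}e^{b/M})^M\to e^{a_++b},
$$

and append the admissible correction of their small error. For large $M$ the durations are at most $3/2+\gamma$ and $1+\gamma$. In each case the durations and absolute angles sum to at most 3. Since $Q_++Q_-+Q_0=1$, we may substitute $a_\sigma=-i\delta(Q_\sigma-\frac13)/h$ and $b=-i\delta X/h$. This gives Eq. (6).

We also need error bounds that are uniform in $N$. Write $S=(X,Y,Z)$. For $H=\sum Q_{bc}S_bS_c+uX$ with $Q$ symmetric, the Heisenberg equation is

$$
\dot S_a=-\sum_{bcd}Q_{bc}\epsilon_{cad}(S_bS_d+S_dS_b)+u\sum_d\epsilon_{axd}S_d. \tag{B1}
$$

It does not contain $N$, and its quadratic part vanishes identically when $Q$ is the unit matrix. It makes sense in any Banach algebra, where the flows of $w_\sigma(\delta)$ and $H_\sigma$ agree to order $q$. For initial data of norm at most $M\ge1$, both flows are analytic and bounded by $2M$ on $|\delta|\le c/M$. For $M\delta$ small, Cauchy's estimate bounds their difference by

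$$
CM(M\delta)^{q+1}. \tag{B2}
$$

We use two algebras. The complex numbers give the classical maps. The second algebra consists of series $f=\sum_\omega f_\omega\,\omega$ in words $\omega$ of three noncommuting letters, with norm $\|f\|_R=\sum|f_\omega|R^{|\omega|}$ and $R=50$. Substituting the operators $X,Y,Z$ gives an operator $\hat f$, and substituting numbers gives a classical function. A series is even or odd according to the number of letters $Y,Z$ in its words. Equation (B1) preserves this parity.

Choose the absolute constant $T$ so small that the flow of any block, followed by an exact flow backward for time $T$, stays within norm 100. Write a block as $U=VW$ with $V=e^{-iTH_\sigma/h}$. Summing the errors (B2) and the extra rotations $u_i$ gives

$$
W^\dagger S_aW=S_a+\hat f_a,\qquad 
\|f_a\|_{50}\le C\Big(\sum\delta^{q+1}+\sum|u_i|\Big). \tag{B3}
$$

## Appendix C: Derivation of Eq. (7)

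We follow complex trajectories close to their poles, as is done in the theory of separatrix splitting [15].

The classical flow of $H_0$ is $\dot x=z^2-y^2$, $\dot y=xy$, $\dot z=-xz$, and it conserves $yz$. Label an initial point on the equator by its azimuth $\varphi$. Put $\zeta=-\cot^2(\varphi/2)$ and $\kappa=e^{2t}$. Then

$$
x(t)=\frac{\zeta+\kappa}{\zeta-\kappa},\qquad y(t)^2=-\frac{4\kappa\zeta}{(\zeta-\kappa)^2},\qquad z(t)=0. \tag{C1}
$$

Define $\kappa(\theta)=1+\frac12(e^{2T}-1)(1-\cos\theta)$. Place the step boundaries at $\theta=\pi l/n$, $l=0,\dots,n$, with $n=(2m+2)\lceil m^\gamma\rceil$. Insert rotations $u_0,\dots,u_m$ at the boundaries $\theta_i=\pi(2i+1)/(2m+2)$, and write $\kappa_i=\kappa(\theta_i)$. We seek $u$ in the cube $|u|_\infty\le m^{-B}$, with $B$ fixed below.

Twists and rotations are entire maps. They commute with $(y,z)\mapsto(-y,-z)$ and fix $\pm e_x$. Hence $E=(yz)\circ\Phi$, restricted to the equator, is an entire function of the initial $x$ that vanishes at $x=\pm1$. It follows that $E/\zeta$ is holomorphic for $\zeta\ne1$ and is $O(\zeta^{-2})$ at infinity.

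We estimate $E$ on the ellipse $\Gamma$ given by $\zeta=\kappa(\vartheta+i/m)$, $0\le\vartheta\le2\pi$. The distance $|\zeta-\kappa(\theta)|$ is proportional to $|\sin\theta_+\sin\theta_-|$, where $\theta_\pm=(\vartheta+i/m\pm\theta)/2$. Each factor is at least $1/2m$, and $\theta=\theta_+-\theta_-$. Therefore

$$
|\zeta-\kappa(\theta)|\ge c\,(\sin\theta+1/m)/m .
$$

The trajectory (C1) is bounded by $M(t)=C/|\zeta-\kappa|\ge1$, while the local step is at most $C(\sin\theta+1/n)/n$. With absolute constants,

$$
M\le Cm^2,\qquad M\delta\le Cm^{-\gamma},\qquad \int_0^TM\,dt\le C\ln m .
$$

Within a bounded distance of (C1), the exact vector field has Lipschitz constant at most $CM$, with $C$ absolute. Gronwall's inequality thus amplifies errors by at most an absolute power of $m$. There are $O(m^2)$ step errors, each bounded by (B2), and $m+1$ rotations, each displacing the point by $O(M|u|_\infty)$. The pulsed trajectory therefore stays within

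$$
Cm^{C_1}(|u|_\infty+m^{-\gamma q})
$$

of (C1), with $C_1$ absolute. This holds by induction over the steps as long as the bound is below 1.

The quantity $yz$ changes only through the step errors and the rotations. A rotation changes it by $u_i(y^2-z^2)+O(M^2u_i^2)$. On $\Gamma$ we obtain

$$
\frac E\zeta=-\sum_i\frac{4\kappa_iu_i}{(\zeta-\kappa_i)^2}+\mathcal R(u,\zeta),\qquad 
|\mathcal R|\le Cm^{C_2}\big(|u|_\infty^2+m^{-\gamma q}\big), \tag{C2}
$$

with $C_2$ absolute. Now fix $B\ge1+\max\{C_1,C_2,2/\gamma\}$, and then $q\ge2B/\gamma$.

The Lagrange polynomials for the nodes $\kappa_i$ are

$$
\ell_i(\kappa(\theta))=\frac1{m+1}\Big(1+2\sum_{l=1}^m\cos l\theta_i\cos l\theta\Big).
$$

They are bounded by 4 on and inside $\Gamma$, so $P_i(\zeta)=\int_1^\zeta\ell_i$ is bounded there too. By (C2), the conditions $\oint_\Gamma P_iE\,d\zeta/\zeta=0$ read

$$
u_i=\frac1{8\pi \mathrm i\,\kappa_i}\oint_\Gamma\mathcal R(u,\zeta)P_i(\zeta)\,d\zeta ,\qquad i=0,\dots,m.
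$$

The right side is continuous in $u$, and it is real by conjugation symmetry. It is bounded by $Cm^{C_2-2B}\le m^{-B}$ for large $m$. Brouwer's theorem gives a solution in the cube.

The $P_i$ and the constant 1 span the polynomials of degree at most $m+1$, and $\oint_\Gamma E\,d\zeta/\zeta=0$ holds automatically. Hence $E=O(\zeta^{-m-2})=O(y^{2m+4})$ near $e_x$. Since $y\circ\Phi$ has a simple zero there, Eq. (7) follows.

Because $m_k\ge\Lambda^\gamma$, Eq. (B3) gives for every plain or protected block

$$
\|f_a\|_{50}\le C\eta,\qquad \eta=\Lambda^{-2}. \tag{C3}
$$

## Appendix D: Operator estimates needed for Eq. (3)

Let $\nu=j-J_x$. For integer $p\ge0$ define

$$
A=h(\nu+s_p),\qquad |\phi|_p=\|A^p\phi\|,
$$

with $s_0=s_1=1$ and $s_p=2p+2$ for $p\ge2$. Then $0\le1-X\le A$. For bounded $p$, the different choices of $A$ are comparable.

The letter $X$ commutes with $A$. Each of $Y,Z$ is a sum of two bands that shift $\nu$ by $\pm1$. Their entries between $\nu$ and $\nu+1$ are at most $\min\{1,\sqrt{h(\nu+1)}\}$. Conjugation by $A^r$ with $|r|\le p+1$ multiplies a band by at most 4. Each letter is thus bounded by 8 after conjugation, and each $Y$ or $Z$ can absorb an extra factor $A^{-1/2}$ at constant cost. For $0\le r\le p$ this gives

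$$
\|A^r\hat fA^{-r}\|\le\|f\|_8,\qquad \|A^r\hat fA^{-r-1}\|\le C\|f\|_8 . \tag{D1}
$$

The second bound requires $f$ to be even and to vanish at $e_x$. Its words then contain two letters $Y,Z$, except for a function of $X$ that is $O(1-X)$. The constant is independent of $p$.

We next bound the growth of these norms. The only off-diagonal entries of $H_\sigma/h$ connect $\nu$ and $\nu+2$, and they are at most $\frac h4(N-\nu)\sqrt{(\nu+1)(\nu+2)}$. The weights $g_\nu=(\nu+s_p)^{2p}$ satisfy

$$
\sqrt{(\nu+1)(\nu+2)}\,(g_{\nu+2}-g_\nu)\le4p\sqrt{g_\nu g_{\nu+2}}.
$$

For $p=1$ this follows from $(\nu+\frac32)(\nu+2)\le(\nu+1)(\nu+3)$. For $p\ge2$, write the difference as $2\sqrt{g_\nu g_{\nu+2}}\sinh v$ with $v\le2p/(\nu+s_p)$, and use $\sinh v\le v/(1-v)\le2p/(\nu+2)$.

In a state with amplitudes $c_\nu$, the derivative of $\sum g_\nu|c_\nu|^2$ is therefore at most $p\sum_\nu h(N-\nu)(g_\nu|c_\nu|^2+g_{\nu+2}|c_{\nu+2}|^2)$. Since $h(N-\nu)\le1+X$ and $hN\le2$,

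$$
\tfrac ih[H_\sigma,A^{2p}]\le2p(1+X+h)A^{2p},\qquad \tfrac ih[H_\sigma,A^{2p}]\le4pA^{2p}. \tag{D2}
$$

Also $W^\dagger AW=A-\hat f_x$, where $f_x$ is even and vanishes at $e_x$. Factor $(A-\hat f_x)^pA^{-p}$ into the $p$ operators $A^r(A-\hat f_x)A^{-r-1}$. Equations (C3) and (D1) give $|W\phi|_p\le(1+C\eta)^p|\phi|_p$.

Rotations about $x$ preserve all these norms. The state $\psi_k$ after $k=O(\Lambda)$ blocks therefore obeys

$$
|\psi_k|_p\le(1+C\eta)^{pk}(s_pL_k^2)^p . \tag{D3}
$$

The prefactor is bounded for $p\le\Lambda+1$, and it is $1+o(1)$ for $p=1$.

Two reordering formulas complete the preparation. First let $f$ be odd, and bring each word into the order $Y^bX^aZ^c$. A word of length $l$ needs at most $l^2$ exchanges, each leaving $h$ times a shorter word. If $c=0$, then $b$ is odd. In that case replace $Y^{b-1}$ by $(1-X^2-Z^2)^{(b-1)/2}$ and order again. Since $l^23^{l/2}\le C2^l$,

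$$
\hat f=\hat gZ+Ye(X)+h\hat\rho,\qquad \|g\|_{25}+\|e\|_{25}+\|\rho\|_{25}\le C\|f\|_{50}. \tag{D4}
$$

The same steps with commuting letters show that $f=y\,e(x)$ on the equator.

Second, fix an integer $d$ and let $\|f\|_{50}\le C$. Let $f_d$ be the Taylor polynomial of $f$ on the sphere at $e_x$, of degree less than $2d$ in the coordinates $(y,z)$. Then, for $p=0,1$,

$$
\hat f=f_d(Y,Z)+\hat r+h\hat\rho,\qquad |\hat r\phi|_p\le C|\phi|_{p+d},\qquad|\hat\rho\phi|_p\le C|\phi|_p . \tag{D5}
$$

To see this, order the words as $X^aY^bZ^c$ and put those with $b+c\ge2d$ into $\hat r$. In each of the finitely many remaining terms, expand the function of $X$ in powers of $1-X^2=Y^2+Z^2$. The remainder is $O((1-X)^d)$ on $[-1,1]$ and joins $\hat r$, as do all monomials of degree at least $2d$. Further reordering only changes $\hat\rho$.

## Appendix E: Derivation of Eq. (3)

**Curves in stages 1 and 2.** Take $d=\lceil2/\gamma\rceil$. Describe the image of the equator near $e_x$ by

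$$
z=c(y)+O(y^{2d+1}),\qquad c(y)=\sum_{i<d}c_iy^{2i+1},
$$

starting from $c=0$. Every block has linear part $\mathrm{diag}(e^T,e^{-T})+O(\eta)$ in $(y,z)$. It therefore acts by $c_0'=e^{-2T}c_0+O(\eta)$ and

$$
c_i'=\big(e^{-(2i+2)T}+O(\eta)\big)c_i+G_i(c_0,\dots,c_{i-1}),
$$

with $G_i$ bounded on bounded sets. By induction on $i$, the coefficients stay bounded in stage 1, uniformly in $N$.

For exact TACT, $G_i(0)=0$, so $c=0$ attracts bounded sets uniformly. For large $N$, a fixed number of plain $H_0$ blocks thus brings $c$ into any prescribed neighborhood of 0.

Follow these by $d$ more such blocks, each preceded by a rotation $u_i$. For exact TACT and $c=0$, the linear response of $yz$ is given by (C1). Its coefficient of $\zeta^{-l}$ is $-4l\sum_iu_ie^{2ilT}$, where $i=0,\dots,d-1$ and $l=1,\dots,d$. This is an invertible Vandermonde system, and these $d$ coefficients determine the linear change of $c$ by an invertible triangular map.

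Apply the implicit function theorem, with the incoming $c$ and the Taylor coefficients of the blocks as parameters. For a small enough neighborhood and large $N$, it gives angles with $\sum|u_i|\le1/100$ that make the outgoing $c$ exactly zero. This defines stage 2.

**The state in stages 1 and 2.** Put $F=Z-c(Y)$ and

$$
\alpha=\frac{L}{h}|F\psi|_0,\qquad\beta=\frac{|F\psi|_1}{hL}.
$$

Initially $F=Z$, $\alpha=\sqrt{Nh}/2\le1/\sqrt2$ and $\beta=2\alpha$.

Let a block $U$ carry $c$ to $c'$, and let $F'=Z-c'(Y)$. The classical function $F'\circ\Phi$ vanishes to order $2d+1$ along $z=c(y)$. Divide its Taylor polynomial by $z-c(y)$ and apply (D5). This gives

$$
U^\dagger F'U=(g_0+\hat g_1)F+\hat r+h\hat\rho ,
$$

where $g_0=e^{-T}+O(\eta)$ and $g_1$ is an even polynomial vanishing at $e_x$. By (D1), $|\hat g_1F\psi|_p\le C|F\psi|_{p+1}$.

In these stages $L\le CN^{-\gamma}$. From $A\le N^{-\gamma}+N^{\gamma d}A^{d+1}$ and (D3), we find for $p=0,1$

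$$
|F\psi|_{p+1}\le CN^{-\gamma}|F\psi|_p+CN^{-2},\qquad|\psi|_{p+d}\le CN^{-2}.
$$

Moreover $N^{-2}\le hL^2$ and $|U\phi|_p\le e^{2pT}(1+C\eta)|\phi|_p$. Hence

$$
|F'U\psi|_p\le e^{(2p-1)T}(1+C\eta)|F\psi|_p+ChL^{2p}.
$$

In other words, each of $\alpha,\beta$ grows at most by a factor $1+C\eta$ and an increment $CL$. The same argument applies to the $d$ rotations, with $|g_0|\le1+|u_i|$ and no change in $L$.

Both $\eta\Lambda$ and $\sum L_k$ tend to zero over these stages. For large $N$, stage 2 therefore ends with

$$
F=Z,\qquad\alpha\le3/4,\qquad\beta\le3/2 .
$$

**Stage 3.** Apply (D4) to $W^\dagger ZW-Z$. Exact TACT multiplies $z$ by an analytic factor, so Eq. (7) holds for $W$ as well. Thus $e$ has a zero of order at least $m_k$ at $x=1$, and it is bounded by $C\eta$ on $|x-1|\le24$. Schwarz's lemma gives

$$
|e(x)|\le C\eta\,[(1-x)/24]^{m_k},\qquad -1\le x\le1 .
$$

If $L_k>\Lambda^{-2}$, this is at most $C\eta\,12^{-\Lambda}\le C\eta N^{-2}$. Otherwise $m_k\le\Lambda$ and $(2m_k+2)L_k^2\le L_k$. Equations (D3) and (8) then give $|\psi_k|_{m_k}\le CL_k^{m_k}\le CN^{-2}$. In both cases $\|e(X)\psi_k\|\le C\eta N^{-2}$.

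It follows that, for $p=0,1$,

$$
|ZW\psi_k|_p\le(1+C\eta)|Z\psi_k|_p+C\eta hL_k^{2p}.
$$

Each $W$ thus changes $\alpha$ and $\beta$ at most by a factor $1+C\eta$ and an increment $C\eta$.

During the exact factors $V$, the vector $v=Z\psi$ obeys

$$
\dot v=-\tfrac ihH_0v-Xv-\tfrac{ih}2Y\psi .
$$

Use $1-X\le A$ for $p=0$. For $p=1$, use $|Y\psi|_1\le3|\psi|_1$ and the first inequality in (D2), whose term in $X$ cancels the contribution of $-Xv$. The results are

$$
\frac{d|v|_0}{dt}\le-|v|_0+|v|_1+\frac h2,\qquad 
\frac{d|v|_1}{dt}\le(1+h)|v|_1+\frac{3h}2|\psi|_1 .
$$

Interpolate $L$ by $\dot L=L$, so that $|\psi|_1\le(1+o(1))L^2$. These inequalities become

$$
\dot\alpha\le\beta L^2+L/2,\qquad\dot\beta\le h\beta+(3/2+o(1))L .
$$

There are $O(\Lambda)$ blocks, so the factors $W$ and the term $h\beta$ contribute only $o(1)$. Integration gives

$$
\beta\le\tfrac32+\tfrac32L+o(1),\qquad 
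\alpha\le\tfrac34+\tfrac12L+\tfrac34L^2+\tfrac12L^3+o(1).
$$

At the end $e^{-T}/2<L\le1/2$, so $\alpha\le5/4+o(1)$. For large $N$,

$$
\|J_z\psi\|=\alpha/L\le2.6,\qquad \langle X\rangle\ge1-|\psi|_1\ge3/4-o(1).
$$

**The hold.** In the frame of the protocol, every operation commutes with the $\pi$ rotation about $x$, and so does the final evolution under $J_z^2$. The initial state is an eigenstate of that rotation, so $\langle J_y\rangle=\langle J_z\rangle=0$ at all times. The hold conserves $(\Delta J_z)^2\le2.6^2<7$. Finally,

$$
\left|\frac{d\langle J_x\rangle}{dt}\right|=\chi|\langle J_yJ_z+J_zJ_y\rangle|\le5.2\,\chi j .
$$

For $t\le1/(25\chi)$ this leaves $\langle J_x\rangle\ge(0.54-o(1))j\ge N/4$, which proves Eq. (3).
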